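\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ct}{\widehat\iota}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Cannon-Thurston maps and fibered cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic free-by-cyclic group $G$ with $b_1(G)\ge 2$ splits as $F_N\rtimes\Z$ in infinitely many ways, and each splitting has a Cannon-Thurston map $\partial F_N\to\partial G$. We classify these maps. Two of them agree up to reparametrization if and only if the splittings lie, up to sign, in the same component of the symmetrized Bieri-Neumann-Strebel invariant. This component is cut out by finitely many inequalities, which are read off from the rational points of $\partial G$ with more than one preimage. For iwip monodromy, the set of points with more than one preimage determines the whole map.

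The classification follows from two theorems about an arbitrary finitely generated group $G$. First, the $G$-space of ends of the kernel of a map $G\to\Z$ is constant on each component of the symmetrized invariant. Second, having a non-elementary hyperbolic kernel is an open condition, and the maps whose kernels have a given boundary, as a $G$-space, are those in a pair of opposite open convex cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic $3$-manifold that fibers over the circle. Cannon and Thurston \cite{CT} discovered that the circle at infinity of the fiber maps continuously onto the sphere at infinity of $M$. If $b_1(M)\ge2$, then $M$ fibers in infinitely many ways, but only finitely many sphere-filling curves arise. Indeed, the fibrations fill finitely many cones in $H^1(M;\R)$ \cite{Th}, the fibers in one cone are the cross sections of a single flow \cite{Fr}, and the curve can be constructed from that flow \cite{Fe,Fra}. See \cite{CL} for a recent theory of such curves.

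In general, if $H\le G$ are word-hyperbolic groups, a continuous extension $\ct:\partial H\to\partial G$ of the inclusion is called a \emph{Cannon-Thurston map}. Mitra \cite{Mi} proved that it exists when $H$ is normal. This applies to the subgroup $F_N$ of a hyperbolic free-by-cyclic group $G=F_N\rtimes_\varphi\Z$. The \emph{degree} of a point of $\partial G$ is the number of its preimages. A point is \emph{simple}, \emph{multiple} or \emph{singular} if its degree is $1$, at least $2$ or at least $3$, respectively. For iwip (that is, fully irreducible) $\varphi$, Kapovich and Lustig \cite{KL} showed that all degrees are at most $2N$, and that the singular points are rational and form at most $4N-5$ orbits under $F_N$. Bounds on the degree were later obtained in greater generality in \cite{DKT,Gh}, and recently for most known Cannon-Thurston maps by Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM}.

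These results concern one splitting of $G$ at a time. In the introduction of \cite{KL} it is suggested that the Cannon-Thurston maps of different splittings of the same group might be related. The purpose of this paper is to determine the relation.

A \emph{fibration} of a finitely generated group $G$ is an epimorphism $\chi:G\to\Z$ whose kernel $H_\chi$ is finitely generated. By \cite{BNS}, the fibrations are the epimorphisms that lie in a certain open cone $\Sigma^\pm(G)\subseteq H^1(G;\R)$, the symmetrized Bieri-Neumann-Strebel invariant. We call the connected components of $\Sigma^\pm(G)$ the \emph{fibered cones} of $G$. If $G$ is hyperbolic and free-by-cyclic, then every fibration $\chi$ has a free kernel and a Cannon-Thurston map $\ct_\chi:\partial H_\chi\to\partial G$. We say that $\ct_\chi$ and $\ct_\psi$ are \emph{equivalent} if $\ct_\chi=\ct_\psi\circ\theta$ for some homeomorphism $\theta:\partial H_\chi\to\partial H_\psi$.

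\begin{theor}\label{thm:A}
Let $G=F_N\rtimes_\varphi\Z$, with $N\ge2$, be word-hyperbolic, and let $\chi,\psi$ be fibrations of $G$. The following are equivalent:
\begin{enumerate}
\item The maps $\ct_\chi$ and $\ct_\psi$ are equivalent.
\item There is a $G$-equivariant homeomorphism $\partial H_\chi\to\partial H_\psi$.
\item One of $\psi,-\psi$ lies in the fibered cone of $\chi$.
\end{enumerate}
If $\varphi$ is iwip, then they are also equivalent to:
\begin{enumerate}
\item[(4)] The maps $\ct_\chi$ and $\ct_\psi$ have the same multiple points.
\end{enumerate}
\end{theor}

No irreducibility is assumed in (1)--(3), and the equivalence of (2) and (3) holds even when $G$ is not hyperbolic (Corollary~\ref{cor:free}). By a theorem of Kielak \cite{Ki}, a free-by-cyclic group has finitely many fibered cones. Hence the fibrations of $G$ give only finitely many Cannon-Thurston maps up to equivalence.

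The cone can be recovered explicitly from the fibers of the map.

\begin{theor}\label{thm:B}
Let $G=F_N\rtimes_\varphi\Z$, with $N\ge2$, be word-hyperbolic, and let $\chi$ be a fibration of $G$. Put
\[
\mathcal M=\{g\in G\mid \chi(g)>0,\text{ and $g^{\infty}$ or $g^{-\infty}$ is a multiple point of }\ct_\chi\}.
\]
Then the fibered cone of $\chi$ consists of the classes in $H^1(G;\R)$ that are positive on $\mathcal M$. Finitely many of these inequalities imply all the others.
\end{theor}

For iwip monodromy it follows that the bound $2N$ of \cite{KL} holds with $N$ the \emph{least} rank of a fiber in the cone, and that the number of orbits of singular points is a linear function on the cone (Corollary~\ref{cor:index}). Another consequence is that a free normal subgroup of infinite index in a hyperbolic group is never determined, even up to commensurability, by its Cannon-Thurston map (Corollary~\ref{cor:ext}).

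Behind these results are two general theorems. Note that $G$ acts on $H_\chi$ by conjugation. It therefore acts on the space of ends $\Ends(H_\chi)$, and on $\partial H_\chi$ if $H_\chi$ is hyperbolic.

\begin{theor}\label{thm:C}
Let $G$ be any finitely generated group. If two fibrations $\chi,\psi$ lie in the same fibered cone, then $\Ends(H_\chi)$ and $\Ends(H_\psi)$ are $G$-equivariantly homeomorphic.
\end{theor}

\begin{theor}\label{thm:D}
Let $G$ be any group, and let $\chi:G\to\Z$ be an epimorphism whose kernel is a non-elementary hyperbolic group. There is an open convex cone $U$, with $\chi\in U\subseteq\Sigma^\pm(G)$, such that the following are equivalent for every epimorphism $\psi:G\to\Z$:
\begin{enumerate}
\item One of $\psi,-\psi$ lies in $U$.
\item The kernel of $\psi$ is hyperbolic, and its boundary is $G$-equivariantly homeomorphic to $\partial H_\chi$.
\end{enumerate}
\end{theor}

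The closest earlier work is that of Dowdall, Kapovich and Leininger \cite{DKL1,DKL2}. Starting from an expanding irreducible train track map, they built a semiflow on a $2$-complex whose cross sections account for a component of the Bieri-Neumann-Strebel invariant. Several features of the monodromy are now known to be independent of the splitting, such as irreducibility \cite{Mu} and the poset of lamination orbits \cite{DGGMU}. Theorem~\ref{thm:A} shows that the Cannon-Thurston map behaves differently: it is a complete invariant of the cone, up to sign.

Our proofs of Theorems~\ref{thm:B}--\ref{thm:D} use no train tracks. For Theorem~\ref{thm:C} we describe the clopen sets of ends by subsets of $G$, in a way that is insensitive to small changes of $\chi$. For Theorem~\ref{thm:D} we treat the action of $G$ on triples of points of $\partial H_\chi$ as a substitute for a flow. Each triple determines a path in $G$ transverse to the cosets of $H_\chi$; this is Mosher's construction of quasi-isometric sections \cite{Mo}. The cone $U$ consists of the classes that increase along these paths, in imitation of the Schwartzman-Fried criterion for cross sections \cite{Fr}. Bowditch's characterization of hyperbolic groups \cite{Bo} then identifies the kernels. The results of \cite{KL} enter only in the statements about iwips.

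We note two limitations. We prove that $U$ is polyhedral only in the setting of Theorem~\ref{thm:B}, and we make no claim about condition (4) of Theorem~\ref{thm:A} for reducible monodromy.

\section{Preliminaries}

\subsection{Characters}

Let $G$ be a group with a finite symmetric generating set $S$. We write $|g|$ for word length. The edges of the Cayley graph join $g$ to $gs$, for $s\in S$, so that $G$ acts on it on the left. A \emph{character} is an element of $H^1(G;\R)=\operatorname{Hom}(G,\R)$. Every non-empty open cone of non-zero characters contains an epimorphism onto $\Z$.

The set $\Sigma(G)$ consists of the non-zero characters $\xi$ for which $\{g\mid\xi(g)\ge0\}$ spans a connected subgraph of the Cayley graph. It is an open cone which does not depend on $S$, and an epimorphism $G\to\Z$ is a fibration if and only if it lies in
\[
\Sigma^\pm(G)=\Sigma(G)\cap-\Sigma(G).
\]
See \cite{BNS,St}. We use the following form of the standard criterion for membership in $\Sigma(G)$.

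\begin{lem}\label{lem:sigma}
Let $\xi$ be a character.
\begin{enumerate}
\item Suppose there is $u\in G$ such that, for each $s\in S$, some edge path from $u$ to $su$ has $\xi>0$ at all its vertices. Then $\xi\in\Sigma(G)$.
\item If $\xi\in\Sigma^\pm(G)$, then there are a finite set $A\subseteq G$ on which $\xi>0$, and an element $u\in A$, with the following property. For each $s\in S$ there are an edge path from $u$ to $su$ with vertices in $A$, and an edge path from $u^{-1}$ to $su^{-1}$ with vertices in $A^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p_s$ be the given paths, and let $c>0$ be the minimum of $\xi$ on them. In a path from $g$ to $g'$, replace each edge $(x,xs)$ by $xp_s$. This gives a path from $gu$ to $g'u$ and raises the minimum of $\xi$ by at least $c$. So $gu^k$ and $g'u^k$ are joined in $\{\xi\ge0\}$ for large $k$. Since $\xi(u)>0$, there is a constant $C$ such that every $g$ with $\xi(g)\ge C$ is joined in $\{\xi\ge0\}$ to all $gu^k$, $k\ge0$. Finally, every vertex of $\{\xi\ge0\}$ is joined within this set to $\{\xi\ge C\}$, by using a generator on which $\xi$ is positive.

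(2) Choose $v$ with $\xi(v)>0$, and let $u$ be a high power of $v$. Then $u$ and all $su$ lie in the connected set $v\{\xi\ge0\}$, while $u^{-1}$ and all $su^{-1}$ lie in the connected set $v^{-1}\{\xi\le0\}$. Choose paths in these sets. Let $A$ consist of the vertices of the first family of paths and the inverses of the vertices of the second.
\end{proof}

\subsection{Boundary actions}

Let $H$ be a finitely generated normal subgroup of $G$. Conjugation induces actions of $G$ on $\Ends(H)$ and, if $H$ is hyperbolic, on $\partial H$. They extend the usual actions of $H$. If $H$ is free, then $\Ends(H)=\partial H$.

A non-elementary hyperbolic group acts properly discontinuously and cocompactly on the space of distinct triples of its boundary. We need the converse.

\begin{thm}[\cite{Bo}]\label{thm:bow}
Let a group $H$ act by homeomorphisms on a perfect compact metrizable space $K$. If the action on distinct triples is properly discontinuous and cocompact, then $H$ is hyperbolic and $K$ is $H$-equivariantly homeomorphic to $\partial H$.
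\end{thm}

We also use the following standard fact, see \cite{Tu}. If $H$ is non-elementary hyperbolic and $J$ is an infinite normal subgroup of $H$, then the pairs of fixed points of infinite order elements of $J$ are dense in $\partial H\times\partial H$.

\subsection{The Cannon-Thurston map}

Let $G=F_N\rtimes_\varphi\Z$ with $N\ge2$. The kernel of any fibration of $G$ is finitely presented \cite{FH}, and hence free, because $G$ has cohomological dimension $2$ \cite{Bi}. It is non-abelian, since $G$ is not solvable.

Assume now that $G$ is hyperbolic, or equivalently that $\varphi$ is atoroidal \cite{Br}. For $g\ne1$ we write $g^{\pm\infty}\in\partial G$ for the limit of $g^{\pm n}$. Such points are called \emph{rational}. For each fibration $\chi$ the map $\ct_\chi$ exists \cite{Mi}, and it is surjective and $G$-equivariant. We will use the following uniqueness statement.

\begin{prop}[\cite{JKLO}]\label{prop:unique}
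If $H$ is a non-elementary hyperbolic subgroup of a hyperbolic group $E$, then every continuous $H$-equivariant map $\partial H\to\partial E$ is the Cannon-Thurston map.
\end{prop}

\begin{lem}\label{lem:dyn}
Let $\chi$ be a fibration of $G$, and let $1\ne g\in G$.
\begin{enumerate}
\item If $\chi(g)=0$, then $g^\infty$ is a simple point of $\ct_\chi$. In particular, the preimages of simple points are dense in $\partial H_\chi$.
\item If $g$ maps each of two disjoint non-empty clopen subsets of $\partial H_\chi$ into itself, then $g^\infty$ is a multiple point of $\ct_\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The attracting and repelling fixed points $x^\pm$ of $g$ in $\partial H_\chi$ are mapped to $g^{\pm\infty}$. Suppose that $\ct_\chi(x)=g^\infty$ and $x\neq x^+$. Then $g^{-n}x\to x^-$, so $\ct_\chi(x^-)=g^\infty$, which is false.

(2) Let $Z$ be one of the two sets. By (1), $\ct_\chi$ is not constant on $Z$, so there is $z\in Z$ with $\ct_\chi(z)\ne g^{-\infty}$. Then $\ct_\chi(g^nz)\to g^\infty$. Thus the closed set $\ct_\chi(Z)$ contains $g^\infty$.
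\end{proof}

\section{The ends of the kernel}\label{sec:ends}

In this section $G$ is any finitely generated group. For a finitely generated group $H$, let $\mathcal A(H)$ be the Boolean algebra of subsets $Y\subseteq H$ such that $Y\sd Yh$ is finite for all $h\in H$, taken modulo finite sets. This is the algebra of clopen subsets of $\Ends(H)$. By Stone duality, it suffices for Theorem~\ref{thm:C} to compare the algebras $\mathcal A(H_\chi)$.

Fix $\xi\in\Sigma^\pm(G)$, not necessarily rational, and fix $A$ and $u$ as in Lemma~\ref{lem:sigma}(2). Let $P$ be the submonoid of $G$ generated by $A$. Let $V$ be the set of characters in $\Sigma^\pm(G)$ that are positive on $A$. This is an open cone containing $\xi$.

\begin{defn}
A set $Z\subseteq G$ is \emph{ascending} if for every $\chi\in V$ there are $\varepsilon,C>0$ such that $\chi(g)\ge\varepsilon|g|-C$ for all $g\in Z$. It is \emph{descending} if $Z^{-1}$ is ascending. It is \emph{conical} if it is the union of an ascending set and a descending set.
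\end{defn}

The monoid $P$ is ascending, and finite sets are both ascending and descending. Subsets, finite unions and finite products of ascending sets are ascending, and likewise for descending sets. Hence the conical sets form an ideal which is invariant under left and right translations. If $Z$ is conical and $\chi\in V$, then $Z\cap\{\chi\ge0\}$ is ascending, $Z\cap\{\chi\le0\}$ is descending, and $Z\cap\ker\chi$ is finite.

Let $\mathcal B$ be the Boolean algebra of subsets $X\subseteq G$ such that $X\sd Xg$ is conical for all $g\in G$, taken modulo conical sets. It is enough to check this condition for $g\in S$. The group $G$ acts on $\mathcal B$ by left translation. The point is that $\mathcal B$ depends on $V$, but not on a choice of character in $V$.

\begin{prop}\label{prop:bool}
For every fibration $\chi\in V$, the map $X\mapsto X\cap H_\chi$ induces a $G$-equivariant isomorphism $\mathcal B\to\mathcal A(H_\chi)$.
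\end{prop}

\begin{proof}
Write $H=H_\chi$. Conical sets meet $H$ in finite sets, so the map is a well defined homomorphism. The sets $gX$ and $gXg^{-1}$ represent the same element of $\mathcal B$, and $gXg^{-1}\cap H=g(X\cap H)g^{-1}$. So the map is equivariant.

Choose $t$ with $\chi(t)=1$, and let $m=\chi(u)>0$. For $g\in G$ write $\chi(g)=km+r$ with $0\le r<m$, and put
\[
\pi(g)=gu^{-k}t^{-r}\in H.
\]
Then $\pi$ is the identity on $H$, and $\pi(gu)=\pi(g)$ for all $g$.

\smallskip\noindent\emph{Injectivity.}
Let $X$ represent an element of $\mathcal B$, and suppose that $X\cap H$ is finite. Then each $Xt^{-r}\cap H$ is finite, so $X_0=X\cap\{0\le\chi<m\}$ is finite. Let $g\in X$ with $\chi(g)\ge0$, and consider $g,gu^{-1},\dots,gu^{-k}$, with $k$ as above. Either the last term lies in $X_0$, or some term lies in $(X\smallsetminus Xu)\cap\{\chi\ge0\}$. Therefore
\[
X\cap\{\chi\ge0\}\subseteq\bigl(X_0\cup((X\smallsetminus Xu)\cap\{\chi\ge0\})\bigr)P,
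\]
which is ascending. In the same way, using $g,gu,gu^2,\dots$, we see that $X\cap\{\chi<0\}$ is descending. So $X$ is conical.

\smallskip\noindent\emph{Surjectivity.}
Let $M=\max\chi(A)$. The elements $g^{-1}\pi(g)$ and $g^{-1}\pi(gs)$, for $|\chi(g)|\le M$ and $s\in S$, form a finite set $E$. Call a sequence $x_0,\dots,x_n$ in $H$ a \emph{chain} if $x_i^{-1}x_{i+1}\in E^{-1}E$ for all $i$.

We claim that for all $g\in G$ and $s\in S$ there is a chain from $\pi(g)$ to $\pi(gs)$ which lies in $gPE$ if $\chi(g)\le0$, and in $gP^{-1}E$ if $\chi(g)\ge0$. We argue by induction on $|\chi(g)|$. If $|\chi(g)|\le M$, the two points themselves form such a chain. If $\chi(g)<-M$, take an edge path $gu=g_0,g_1,\dots,g_l=gsu$ with vertices in $gA$. We have $\chi(g)<\chi(g_i)<0$. By induction, $\pi(g_i)$ is joined to $\pi(g_{i+1})$ by a chain in $g_iPE\subseteq gPE$. Since $\pi(g_0)=\pi(g)$ and $\pi(g_l)=\pi(gs)$, we can concatenate these chains. If $\chi(g)>M$, we use a path from $gu^{-1}$ to $gsu^{-1}$ in $gA^{-1}$ instead. This proves the claim.

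Now let $Y$ represent an element of $\mathcal A(H)$, and put $X=\pi^{-1}(Y)$. There is a finite set $W\subseteq H$ which meets every chain that has exactly one endpoint in $Y$. If $g\in X\sd Xs^{-1}$, then exactly one of $\pi(g),\pi(gs)$ lies in $Y$. By the claim,
\[
X\sd Xs^{-1}\subseteq WE^{-1}P^{-1}\cup WE^{-1}P,
\]
which is conical. Thus $X$ represents an element of $\mathcal B$, and $X\cap H=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:bool}, every $\xi\in\Sigma^\pm(G)$ lies in an open cone $V\subseteq\Sigma^\pm(G)$ in which the kernels of all fibrations have isomorphic $G$-spaces of ends. Assign this isomorphism type to $\xi$. Two such cones that intersect have a fibration in common. So the assignment is well defined and locally constant, and hence constant on each fibered cone.
\end{proof}

\section{The cone of a boundary action}\label{sec:cone}

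Throughout this section $\chi:G\to\Z$ is an epimorphism whose kernel $H$ is non-elementary hyperbolic. We write $K=\partial H$, and $T$ for the space of distinct triples of points of $K$. Fix $t$ with $\chi(t)=1$ and a finite symmetric generating set $S_0$ of $H$, and let $S=S_0\cup\{t^{\pm1}\}$.

\subsection{Tracks and ladders}

Fix a metric on $K$. For small $\eta>0$, let $D\subseteq T$ be the compact set of triples whose pairwise distances are at least $\eta$. We choose $\eta$ so small that the following hold for every geodesic line $\ell$ in the Cayley graph of $H$, with endpoints $a,b$.
\begin{enumerate}
\item[(D1)] For each vertex $x$ of $\ell$ there is $c\in K$ with $(a,b,c)\in xD$.
\item[(D2)] For each $c\in K\smallsetminus\{a,b\}$ there is a vertex $x$ of $\ell$ with $(a,b,c)\in x\operatorname{int}(D)$.
\end{enumerate}
For (D1) we may assume $x=1$. Then $a$ and $b$ are a definite distance apart, and one of three fixed points of $K$ is at a definite distance from both. For (D2) we take $x$ near a center of the ideal triangle $abc$.

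Put
\[
R=\{g\in G\mid gD\cap D\ne\emptyset\},\qquad R_n=R\cap\chi^{-1}(n).
\]
Then $R_{-n}=R_n^{-1}$. Since $H$ acts properly discontinuously on $T$ and $HD=T$, each $R_n$ is finite and non-empty.

\begin{defn}
A \emph{track} of $\tau\in T$ is a sequence $(g_n)_{n\in\Z}$ in $G$ with $\chi(g_n)=n$ and $\tau\in g_nD$ for all $n$.
\end{defn}

Every triple has tracks, and the terms of a track can be chosen independently of each other. If $(g_n)$ and $(g_n')$ are tracks of the same triple, then $g_i^{-1}g_j'\in R_{j-i}$. Conversely, each $g\in R_n$ with $n\ge1$ is the $n$-th term of a track with $g_0=1$, and so is a product of $n$ elements of $R_1$. Hence there is a constant $\Lambda$ with
\begin{equation}\label{eq:lin}
|g|\le \Lambda|\chi(g)|+\Lambda\qquad\text{for all }g\in R.
\end{equation}

Given distinct $a,b\in K$, choose for each $n$ a geodesic line $\ell_n$ from $t^{-n}a$ to $t^{-n}b$ in the Cayley graph of $H$. We call the family of edge paths $Y_n=t^n\ell_n$ a \emph{ladder} for $(a,b)$. By (D1), every vertex of $Y_n$ is the $n$-th term of a track of some triple $(a,b,c)$. By (D2), every triple $(a,b,c)$ has a track with $g_n\in Y_n$ for all $n$.

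\begin{defn}\label{def:U}
Let $U$ be the set of characters $\psi$ for which there are $\varepsilon,C>0$ with
\[
\psi(g)\ge\varepsilon\chi(g)-C\qquad\text{for all $g\in R$ with }\chi(g)\ge0.
\]
\end{defn}

The set $U$ is a convex cone which contains $\chi$, and $U\cap-U=\emptyset$. It is open by \eqref{eq:lin}. Any compact $D'\subseteq T$ lies in $ED$ for some finite $E\subseteq H$, and then $\{g\mid gD'\cap D'\neq\emptyset\}\subseteq ERE^{-1}$. So $U$ is unchanged if $D$ is replaced by any compact set whose $H$-translates cover $T$.

\subsection{Classes in the cone}

\begin{prop}\label{prop:in}
If $\psi\in U$ is an epimorphism onto $\Z$, then $H'=\ker\psi$ is hyperbolic, and $\partial H'$ is $G$-equivariantly homeomorphic to $K$.
\end{prop}

\begin{proof}
If $E\subseteq H$ is finite, then $\chi$ is bounded on $H'\cap ERE^{-1}$, by the definition of $U$ and the symmetry of $R$. So this set is finite, and $H'$ acts properly discontinuously on $T$.

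Let $M=\max|\psi(R_1)|$, and choose $t'$ with $\psi(t')=1$. Along a track $(g_n)$ of any $\tau\in T$, the numbers $\psi(g_n)$ run from $-\infty$ to $+\infty$ in steps of size at most $M$. So $|\psi(g_n)|\le M$ for some $n$. Hence the $H'$-translates of $\bigcup_{|j|\le M}t'^jD$ cover $T$, and the action is cocompact.

By Theorem~\ref{thm:bow}, $H'$ is hyperbolic and there is an $H'$-equivariant homeomorphism $\partial H'\to K$. In both spaces, an element $g\in G$ carries the attracting fixed point of an infinite order element $h\in H'$ to that of $ghg^{-1}$. These points are dense, so the homeomorphism is $G$-equivariant.
\end{proof}

Let $J=[G,G]$. This is a normal subgroup of $H$, and it is infinite because $H/J$ is abelian.

\begin{prop}\label{prop:bns}
We have $U\subseteq\Sigma^\pm(G)$.
\end{prop}

\begin{proof}
Let $\psi\in U$, with $\varepsilon$ as in Definition~\ref{def:U}. Let $K_0\subseteq K$ be the set of fixed points of infinite order elements of $J$. It is infinite and $G$-invariant.

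Consider a ladder for two points $a,b\in K_0$. Each end of $Y_0$ stays at bounded distance from a cyclic subgroup of $J$, so $\psi$ is bounded on $Y_0$. For $n\ge1$, each vertex of $Y_n$ is the $n$-th term of a track whose $0$-th term lies on $Y_0$. Hence $\psi\ge\varepsilon n-O(1)$ on $Y_n$.

Now let $(g_n)$ and $(g_n')$ be tracks of two triples $\tau,\tau'$ of points of $K_0$. We claim that for $n\ge1$ there is an edge path from $g_n$ to $g_n'$ on which $\psi\ge\varepsilon n-O(1)$, where the constant does not depend on $n$. If $\tau$ and $\tau'$ have two points $a,b$ in common, then $g_n$ and $g_n'$ are at uniformly bounded distance from $Y_n$, and the claim follows from the previous paragraph. Here we use that the order of the points of a triple does not affect its tracks. In general we pass from $\tau$ to $\tau'$ by changing one point at a time.

For $s\in S$, the sequence $(sg_{n-\chi(s)})$ is a track of $s\tau$, and its $n$-th term is at bounded distance from $sg_n$. So for large $n$, the element $u=g_n$ satisfies the hypothesis of Lemma~\ref{lem:sigma}(1), and $\psi\in\Sigma(G)$. The same argument with $n\to-\infty$ shows that $-\psi\in\Sigma(G)$.
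\end{proof}

\subsection{The boundary action determines the cone}

\begin{prop}\label{prop:out}
Let $\psi:G\to\Z$ be an epimorphism such that $H'=\ker\psi$ is hyperbolic and $\partial H'$ is $G$-equivariantly homeomorphic to $K$. Then $\psi\in U\cup-U$.
\end{prop}

\begin{proof}
Identify $\partial H'$ with $K$. Since $H'$ acts properly discontinuously on $T$, each set $R\cap\psi^{-1}(k)$ is finite. Let $M=\max|\psi(R_1)|$, and choose $n_0\ge1$ such that $|\psi|>M$ on $R_n$ for all $n\ge n_0$.

Let $(g_n)$ be a track of $\tau$. For $j-i\ge n_0$, the integer $\psi(g_i^{-1}g_j)$ has absolute value greater than $M$. It changes by at most $M$ when $i$ or $j$ changes by one. So its sign $\sigma\in\{\pm1\}$ does not depend on $i$ and $j$. It follows that
\begin{equation}\label{eq:sign}
\sigma\,\psi(g_0^{-1}g_n)\ge\lfloor n/n_0\rfloor-n_0M\qquad\text{for }n\ge0.
\end{equation}
Two tracks of $\tau$ stay at bounded distance from each other, so $\sigma=\sigma(\tau)$ depends only on $\tau$, and not on the order of its points. By (D2), $\tau$ has a track with $\tau\in g_n\operatorname{int}(D)$ for all $n$. All nearby triples then have tracks with the same terms $g_0,\dots,g_{n_0}$. Hence $\sigma$ is locally constant on $T$. If we show that $\sigma$ is constant, then \eqref{eq:sign} gives $\sigma\psi\in U$.

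It suffices to prove that $\sigma(a,b,c)=\sigma(a,b,d)$ whenever both are defined. As $\sigma$ is locally constant, we may assume that $a$ and $b$ are the fixed points of an infinite order element $h\in J$. Note that $h$ lies in both $H$ and $H'$. Let $(Y_n)$ be a ladder for $(a,b)$, and let $Y$ be the set of all its vertices.

We claim that $\chi$ is bounded on $Y\cap\psi^{-1}(k)$, for each $k$. Choose $t'$ with $\psi(t')=1$, and write an element of this set as $yt'^k$ with $y\in H'$. The pair $y^{-1}(a,b)$ is part of a triple in $t'^kD$. So it lies in a compact set of distinct pairs that depends only on $k$. Thus, in the Cayley graph of $H'$, the vertex $y$ is at bounded distance from a geodesic joining $a$ to $b$, and so from $\langle h\rangle$. Since $\chi(h)=0$, the claim follows.

Consequently, for large $n$ we have $|\psi|>\max|\psi(S_0)|$ at every vertex of $Y_n$. As $Y_n$ is a path, $\psi$ has constant sign on it. Both $(a,b,c)$ and $(a,b,d)$ have tracks whose $n$-th terms lie on $Y_n$. By \eqref{eq:sign}, we conclude that $\sigma(a,b,c)=\sigma(a,b,d)$.
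\end{proof}

Theorem~\ref{thm:D} follows from Propositions~\ref{prop:in}, \ref{prop:bns} and~\ref{prop:out}.

\begin{cor}\label{cor:free}
Let $G=F_N\rtimes_\varphi\Z$, where $N\ge2$ and $\varphi$ is arbitrary, and let $\chi,\psi$ be fibrations of $G$. Then $\partial H_\chi$ and $\partial H_\psi$ are $G$-equivariantly homeomorphic if and only if one of $\psi,-\psi$ lies in the fibered cone of $\chi$.
\end{cor}

\begin{proof}
Both kernels are free, so their boundaries are their spaces of ends. Thus Theorem~\ref{thm:C} gives the ``if'' direction. The converse follows from Theorem~\ref{thm:D}, since $U$ is a connected subset of $\Sigma^\pm(G)$ that contains $\chi$.
\end{proof}

\begin{rem}
In general $U$ is smaller than the fibered cone of $\chi$. Let $G=H\times\langle t\rangle$, where $H$ is the fundamental group of a closed fibered hyperbolic $3$-manifold. Then $U=\{\psi\mid\psi(t)>0\}$. The boundary of $U$ contains a fibration, whose kernel is the product of a surface group with $\Z$.
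\end{rem}

\section{The fibers of the Cannon-Thurston map}\label{sec:fibers}

From now on $G=F_N\rtimes_\varphi\Z$ is hyperbolic, with $N\ge2$, and $\chi$ is a fibration of $G$. We write $F=H_\chi$, $K=\partial F$ and $\ct=\ct_\chi$, and we keep the notation of Section~\ref{sec:cone}.

\begin{prop}\label{prop:equiv}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{thm:A} are equivalent.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:free}, (2) and (3) are equivalent. If $\theta:K\to\partial H_\psi$ is a $G$-equivariant homeomorphism, then $\ct_\psi\circ\theta=\ct$ by Proposition~\ref{prop:unique}. Conversely, let $\theta$ be a homeomorphism with $\ct_\psi\circ\theta=\ct$. Then the two maps have the same simple points. If $\ct(x)$ is simple and $g\in G$, then $\theta(gx)$ and $g\theta(x)$ both lie over the simple point $g\,\ct(x)$, so they are equal. Such points $x$ are dense by Lemma~\ref{lem:dyn}(1). Hence $\theta$ is equivariant.
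\end{proof}

\subsection{Rational multiple points}

Let $\mathcal M$ be as in Theorem~\ref{thm:B}. The next proposition is a closing lemma for tracks.

\begin{prop}\label{prop:closing}
There is a finite set $\mathcal M_0\subseteq\mathcal M$ such that every character which is positive on $\mathcal M_0$ lies in $U$.
\end{prop}

\begin{proof}
Fix a basis of $F$. In this proof $|w|$ denotes length with respect to that basis. For a reduced word $w$, let $[w]\subseteq K$ be the clopen set of infinite reduced words that begin with $w$. For $g\in G$ and $w\in F$ we write ${}^gw=gwg^{-1}$. We define $R$ and tracks by means of the compact set $D$ of triples with pairwise distinct first letters. This does not change $U$.

By Brinkmann's theorem \cite{Br}, there is $L\ge1$ with $3|w|\le\max(|{}^{t^L}w|,|{}^{t^{-L}}w|)$ for all $w\in F$. The set $R_L$ is finite and lies in $Ft^L$. So there is a constant $C$ such that
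\begin{equation}\label{eq:flare}
3|w|\le\max\bigl(|{}^{r}w|,\,|{}^{r'^{-1}}w|\bigr)+C\qquad\text{for all $r,r'\in R_L$ and $w\in F$}.
\end{equation}
By bounded cancellation \cite{Co}, we may also assume that if $vw$ is a reduced product and $\gamma\in R_L^{\pm1}$, then at most $C$ letters of ${}^\gamma v$ cancel in the product ${}^\gamma v\,{}^\gamma w$. Fix an integer $l>C$.

Suppose that $|w|=l$, that $\gamma\in R_L^{\pm1}$, and that $|{}^\gamma w|\ge2l$. Let $w'$ be the prefix of ${}^\gamma w$ of length $l$. Bounded cancellation for $\gamma$ and for $\gamma^{-1}$ gives
\begin{equation}\label{eq:bc}
\gamma[w]\subseteq[w']\qquad\text{and}\qquad|{}^{\gamma^{-1}}w'|\le l+C<2l.
\end{equation}

We define a finite directed graph $\Delta$. A vertex consists of three reduced words $w^1,w^2,w^3$ of length $l$ with distinct first letters, together with three signs $e^1,e^2,e^3$. For $r\in R_L$, there is an edge labelled $r$ from $(w^i,e^i)_i$ to $(v^i,e^i)_i$ if, for each $i$,
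\[
r^{-1}[w^i]\subseteq[v^i]\ \text{ when }e^i=+,\qquad r[v^i]\subseteq[w^i]\ \text{ when }e^i=-.
\]
Note that the signs are constant along edges. Consider a closed directed path with labels $r_1,\dots,r_p$, where $p\ge1$, based at $(w^i,e^i)_i$. Put $\gamma=r_1\cdots r_p$. Then $[w^i]$ is mapped into itself by $\gamma^{-1}$ if $e^i=+$, and by $\gamma$ if $e^i=-$. Two of the three signs agree, and $\chi(\gamma)=pL>0$. So $\gamma\in\mathcal M$, by Lemma~\ref{lem:dyn}(2). Let $\mathcal M_0$ be the finite set of elements obtained in this way from simple closed paths.

Now let $g\in R_n$ with $n\ge1$. Choose a triple $\tau$ and a track of $\tau$ with $g_0=1$ and $g_n=g$. Put $r_j=g_{(j-1)L}^{-1}g_{jL}\in R_L$. For a point $a$ of $\tau$, let $w_j$ be the prefix of length $l$ of $g_{jL}^{-1}a$. Say that $a$ is \emph{expanding at $j$} if $|{}^{r_{j+1}^{-1}}w_j|\ge2l$.

If $a$ is expanding at $j$, then \eqref{eq:bc} gives $r_{j+1}^{-1}[w_j]\subseteq[w_{j+1}]$ and $|{}^{r_{j+1}}w_{j+1}|<2l$. By \eqref{eq:flare}, $a$ is then expanding at $j+1$. If $a$ is not expanding at $j$, then $|{}^{r_j}w_j|\ge2l$ by \eqref{eq:flare}, and so $r_j[w_j]\subseteq[w_{j-1}]$ by \eqref{eq:bc}. Hence there is $j(a)\in\Z\cup\{\pm\infty\}$ such that
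\[
r_j[w_j]\subseteq[w_{j-1}]\ \text{ for }j<j(a),\qquad r_j^{-1}[w_{j-1}]\subseteq[w_j]\ \text{ for }j>j(a).
\]

Apply this to the three points of $\tau$, and let $q=\lfloor n/L\rfloor$. After the deletion of at most three terms, the sequence $r_1,\dots,r_q$ falls into at most four blocks, each of which labels a directed path in $\Delta$. The edges of a directed path can be partitioned into simple closed paths and a bounded number of further edges. Also, $g$ is the product of $r_1\cdots r_q$ with an element of $R_0\cup\dots\cup R_{L-1}$. So in the abelianization of $G$, the element $g$ is a sum of elements of $\mathcal M_0$ and one element from a fixed finite set.

If $\psi$ is positive on $\mathcal M_0$, choose $\varepsilon>0$ with $\psi-\varepsilon\chi\ge0$ on $\mathcal M_0$. Then $\psi-\varepsilon\chi$ is bounded below on $\bigcup_{n\ge0}R_n$, and so $\psi\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
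We first show that every $\psi\in U$ is positive on $\mathcal M$. Otherwise, by convexity, $U$ meets the rational hyperplane $\{\psi\mid\psi(g)=0\}$ for some $g\in\mathcal M$. Since $U$ is open, it contains a fibration $\psi$ with $\psi(g)=0$. By Lemma~\ref{lem:dyn}(1), both $g^{\infty}$ and $g^{-\infty}$ are simple points of $\ct_\psi$. But $\ct_\psi$ is equivalent to $\ct$ by Propositions~\ref{prop:in} and~\ref{prop:equiv}. This contradicts $g\in\mathcal M$.

Together with Proposition~\ref{prop:closing}, this gives
\[
U=\{\psi\mid\psi>0\text{ on }\mathcal M\}=\{\psi\mid\psi>0\text{ on }\mathcal M_0\}.
\]
In particular, $U$ is the interior of a rational polyhedral cone, and rational classes are dense in $\partial U$.

By Proposition~\ref{prop:bns}, $U$ lies in the fibered cone $\mathcal C$ of $\chi$. If $U\ne\mathcal C$, then the connected open set $\mathcal C$ meets $\partial U$. So it contains a fibration $\psi\in\partial U$. By Corollary~\ref{cor:free} and Proposition~\ref{prop:out}, we have $\psi\in U\cup-U$. This is impossible, because $U$ and $-U$ are disjoint open sets.
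\end{proof}

\subsection{Iwip monodromy}

In this subsection $\varphi$ is iwip. Then the monodromy of every fibration of $G$ is an atoroidal iwip \cite{Mu,DKL1}. We recall what we need from \cite{KL}, stated for $\chi$. Let $N(\chi)$ denote the rank of $F$.
\begin{enumerate}
\item[(K1)] Every fiber of $\ct$ has at most $2N(\chi)$ points.
\item[(K2)] Let $L_+$ and $L_-$ be the attracting and repelling laminations of the monodromy, regarded as sets of unordered pairs of points of $K$. Each is minimal: the $F$-orbit of any leaf is dense in it. The map $\ct$ identifies the two points of each leaf, and every fiber with more than one point contains a leaf of $L_+$ or $L_-$.
\item[(K3)] All singular points are rational, and the sum of $\deg-2$ over their $F$-orbits is at most $4N(\chi)-5$.
\item[(K4)] There are singular points $g^\infty$ with $\chi(g)>0$, and also with $\chi(g)<0$.
\end{enumerate}
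See Theorems 1 and 2, Proposition 4.5, Corollary 4.6, Proposition 5.6 and Remark 5.8 of \cite{KL}. The minimality in (K2) is due to \cite{BFH}.

Let $\mathcal P_\pm$ be the set of $g\ne1$ such that $\ct^{\,-1}(g^\infty)$ contains a leaf of $L_\pm$. By (K2), $\mathcal P_+\cup\mathcal P_-$ is the set of all $g\ne1$ for which $g^\infty$ is a multiple point.

\begin{lem}\label{lem:sign}
If a homomorphism $\psi:G\to\Z$ vanishes nowhere on $\mathcal P_+\cup\mathcal P_-$, then it has constant sign on each of $\mathcal P_+$ and $\mathcal P_-$.
\end{lem}

\begin{proof}
Suppose first that $g\ne1$ fixes each point of the finite set $\ct^{\,-1}(g^\infty)$, and let $x$ be such a point. We claim that $g^n\to x$ uniformly on a neighborhood of $x$. Take a clopen set $Z$ that meets $\ct^{\,-1}(g^\infty)$ exactly in $x$. The compact set $gZ\smallsetminus Z$ misses $\ct^{\,-1}(g^\infty)$. So there is a neighborhood $W$ of $g^\infty$ whose preimage misses $gZ\smallsetminus Z$, such that $gW\subseteq W$ and $g^{-\infty}\notin\overline W$. Then $O=Z\cap\ct^{\,-1}(W)$ satisfies $gO\subseteq O$. The sets $\ct(g^nO)$ shrink to $g^\infty$, and hence the sets $g^nO\subseteq Z$ shrink to $x$. This proves the claim.

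Now suppose that $g_1,g_2\in\mathcal P_+$ satisfy $\psi(g_1)>0>\psi(g_2)$. The case of $\mathcal P_-$ is the same. Passing to powers, we may assume that $g_i$ fixes $\ct^{\,-1}(g_i^\infty)$ pointwise. Choose a leaf $\{a_i,b_i\}$ of $L_+$ in this fiber, and open neighborhoods $O(a_i),O(b_i)$ as in the claim. By minimality, there is $f_1\in F$ that sends one of $a_1,b_1$ into $O(a_2)$ and the other into $O(b_2)$. Likewise there is $f_2\in F$ that sends one of $a_2,b_2$ into $O(a_1)$ and the other into $O(b_1)$. Choose disjoint clopen neighborhoods $Z,Z'$ of $a_1,b_1$ which $f_1$ maps into the corresponding sets $O(a_2),O(b_2)$.

For all large $m$ and $n$, the element
\[
\gamma(m,n)=g_1^mf_2\,g_2^nf_1
\]
maps $Z$ and $Z'$ onto proper subsets of $Z$ and $Z'$, in some order. The integers $\psi(\gamma(m,n))$ take both signs. So some product $\gamma$ of positive powers of two of these elements has $\psi(\gamma)=0$. The element $\gamma^2$ maps each of $Z,Z'$ onto a proper subset of itself. Hence $\gamma^2\ne1$, and $\gamma^2\in\mathcal P_+\cup\mathcal P_-$ by Lemma~\ref{lem:dyn}(2). This contradicts the hypothesis on $\psi$.
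\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (1) implies (4). In view of Proposition~\ref{prop:equiv}, it remains to show that (4) implies (3). Assume (4). By Lemma~\ref{lem:dyn}(1), applied to both maps, neither $\chi$ nor $\psi$ vanishes anywhere on $\mathcal P_+\cup\mathcal P_-$. By (K4), applied to both maps, each of them takes both signs on this set. So by Lemma~\ref{lem:sign}, each of $\chi$ and $\psi$ has one sign on $\mathcal P_+$ and the opposite sign on $\mathcal P_-$.

After replacing $\psi$ by $-\psi$ if necessary, $\chi$ and $\psi$ have the same sign at every element of $\mathcal P_+\cup\mathcal P_-$, and hence at the inverses of these elements. Thus $\psi$ is positive on $\mathcal M$. By Theorem~\ref{thm:B}, it lies in the fibered cone of $\chi$.
\end{proof}

By (K3), the singular points of $\ct$ form finitely many $G$-orbits. Let $S_1,\dots,S_k$ represent them. The stabilizer of $S_i$ is infinite cyclic. By Lemma~\ref{lem:dyn}(1) it has a generator $g_i$ with $\chi(g_i)>0$, and then $g_i\in\mathcal M$.

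\begin{cor}\label{cor:index}
Let $\varphi$ be an atoroidal iwip, and let $\mathcal C$ be the fibered cone of $\chi$. For every fibration $\psi\in\mathcal C$ the following hold:
\begin{enumerate}
\item Every fiber of $\ct_\psi$ has at most $2N_0$ points, where $N_0$ is the least rank of the kernel of a fibration in $\mathcal C$.
\item The singular points of $\ct_\psi$ form exactly $\sum_i\psi(g_i)$ orbits under $H_\psi$. The sum of $\deg-2$ over these orbits equals $\sum_i(\deg(S_i)-2)\,\psi(g_i)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:A}, the degree of a point of $\partial G$ is the same for all fibrations in $\mathcal C$. With (K1), this gives (1). The $H_\psi$-orbits in $G\cdot S_i$ correspond to the double cosets $H_\psi\backslash G/\langle g_i\rangle$. There are $|\psi(g_i)|$ of these, and $\psi(g_i)>0$ by Theorem~\ref{thm:B}. This gives (2).
\end{proof}

\subsection{Other hyperbolic extensions}

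\begin{cor}\label{cor:ext}
Let $E$ be a hyperbolic group, and let $F$ be a non-abelian free normal subgroup of finite rank and infinite index. Then $E$ contains infinitely many pairwise non-commensurable free subgroups of finite rank whose Cannon-Thurston maps to $\partial E$ exist and are equivalent to that of $F$.
\end{cor}

\begin{proof}
The group $E/F$ is infinite and hyperbolic \cite{Mo}, so it has an infinite cyclic subgroup. The preimage of this subgroup in $E$ is a group $F\rtimes\Z$ without subgroups isomorphic to $\Z^2$. It is hyperbolic \cite{Br} and cubulated \cite{HW}. By \cite{Ag}, it has a finite index subgroup $G$ with $b_1(G)\ge2$.

The group $F\cap G$ is the kernel of a fibration $\chi$ of $G$, and its boundary is $\partial F$. The cone $U$ of $\chi$ contains infinitely many fibrations $\psi$. Their kernels are free and pairwise non-commensurable. For each of them, compose the $G$-equivariant homeomorphism $\partial H_\psi\to\partial F$ of Theorem~\ref{thm:D} with the Cannon-Thurston map $\partial F\to\partial E$. The result is continuous and $H_\psi$-equivariant. By Proposition~\ref{prop:unique}, it is the Cannon-Thurston map of $H_\psi$.
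\end{proof}

\end{document}
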